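# A Short Proof That the Subgraph, Induced, and Colored Dichotomies for Triangle Detection Are Equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud, Safier, and Wallheimer proved that three dichotomy hypotheses for Triangle Detection are equivalent. The hypotheses concern graphs that exclude a pattern $H$ as a subgraph, as an induced subgraph, or as a colored subgraph. We give a short, self-contained proof of their theorem.

The proof has two ingredients. The first is a single pattern $\widehat H$ that serves both the induced and the colored setting, built by giving common neighbors to independent triples. The second is a reduction to graphs with at most one triangle that only samples vertices, all at the same rate. This reduction also yields the hardness side of the dichotomies.

## 1 Introduction

Exhaustive search decides whether an $n$-vertex graph has a triangle in $O(n^3)$ time. Fast matrix multiplication lowers the exponent [IR78], but "combinatorial" algorithms, which avoid such algebraic tools, have so far saved only a factor of $2^{\Omega(\sqrt{\log n})}$ [CLW26]. A polynomial saving would carry over to Boolean Matrix Multiplication (BMM) [VW10], and is conjectured to be impossible.

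Call a class of inputs *easy* if a combinatorial algorithm solves Triangle Detection on it in $O(n^{3-\varepsilon})$ time for some $\varepsilon>0$. Otherwise the class requires $n^{3-o(1)}$ time, and we call it *hard*.

**Conjecture 1.1 (BMM).** The class of all graphs is hard.

Abboud, Safier, and Wallheimer [ASW26a] asked which forbidden patterns make the problem easy, and proposed an answer. Call a pattern *admissible* if it is $3$-colorable and has at most one triangle.

**Hypothesis 1.2 (Subgraph).** For every pattern $H$, the class of $H$-free graphs is easy if $H$ is admissible, and hard otherwise.

### 1.1 Induced and colored $H$-free graphs

In a second paper [ASW26b], they studied two weaker promises. One excludes only the induced copies of $H$. In the other, both the input and the pattern come with proper $3$-colorings, and only the color-preserving copies are excluded.

**Hypothesis 1.3 (Induced).** For every pattern $H$, the class of induced $H$-free graphs is easy if $H$ is admissible, and hard otherwise.

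**Hypothesis 1.4 (Colored).** For every $3$-colored pattern $H$, the class of colored $H$-free graphs is easy if $H$ is admissible, and hard otherwise.

**Main Result.** We give a simpler proof of their main theorem.

**Theorem 1.5 ([ASW26b]).** Hypotheses 1.2, 1.3, and 1.4 are equivalent.

The only outside result we use is the Chernoff bound. The two proofs compare as follows.

| Step | In [ASW26b] | Here |
|---|---|---|
| Patterns | One for the induced setting and two for the colored setting | One for both settings |
| Forcing a coloring | Criticality of the Grötzsch graph, equality and inequality gadgets, and a six-terminal gadget | Three $5$-cycles and one rule for adding vertices |
| Isolating a triangle | A triangle-or-coloring algorithm, refinement of the color classes, and a multi-scale sieve on every triple of classes | Vertex sampling at one rate |
| Hard patterns | Cited from [ASW26a] | Derived from the lemmas used for the easy patterns |

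The reduction is also faster. For $0<\varepsilon\le 1$, a saving of $\varepsilon$ in the exponent in the subgraph setting gives a saving of $\varepsilon/(1+\varepsilon)$ in the induced setting, compared with $\varepsilon/2$ in [ASW26b].

### 1.2 Technical overview

We keep the overall plan of [ASW26b]. In particular, three ideas are theirs: giving common neighbors to the non-edges of $H$, passing to induced subgraphs with a unique triangle, and using six copies of $H$ that share a triangle. We replace the two technical parts of their proof.

**Forcing a coloring.** In a proper $3$-coloring, three vertices with a common neighbor cannot receive three different colors. We fix an intended coloring and add a common neighbor to every independent triple for which that coloring permits one. This creates no triangles. In any other proper $3$-coloring, three disjoint $5$-cycles supply an independent triple with three different colors. Exchanging one vertex of this triple for a vertex $v$ then determines the color of $v$.

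**Isolating a triangle.** Uniform sampling can fail to isolate a triangle, for instance when many triangles share an edge. But it fails only when many vertices lie in triangles, and then a triangle can be found by testing sampled vertices exhaustively. The input therefore never has to be colored.

## 2 Related Work

The closest work is [ASW26b], which contains the only earlier proof of Theorem 1.5 that we know. Its isolation step combines an algorithm of Dumitrescu [Dum21] with a sieve from [ASW26a]. The BMM-based lower bounds for inadmissible patterns, which we reprove in Section 6, are due to [ASW26a]. More recently, Abboud, Akmal, Safier, and Wallheimer [AASW26] obtained lower bounds that depend on the density of $H$, and showed that induced $H$-free graphs are easy for every bipartite $H$.

Both of our ingredients have precedents. Attaching new vertices to independent sets is Zykov's device for constructing triangle-free graphs of large chromatic number [Zyk49]. Graphs without short cycles that have a unique coloring, or a prescribed set of colorings, were constructed by Nešetřil [Neš73] and Müller [Mül79]. Our pattern is a variant of these classical constructions, adapted to contain a given graph that may have a triangle.

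Isolation by random restriction goes back to Valiant and Vazirani [VV86]. Choosing between two strategies according to the number of vertices that lie in triangles appears, for example, in the distributed algorithms of Censor-Hillel, Even, and Vassilevska Williams [CEV24].

## 3 Preliminaries

Graphs are finite and simple, and patterns have constant size. A *$3$-coloring* is always proper and uses the colors $\{1,2,3\}$. A set of three vertices is *rainbow* under a coloring if it receives all three colors.

A *copy* of $H$ in $G$ is an injective map $V(H)\to V(G)$ that sends edges to edges. The copy is *induced* if it also sends non-edges to non-edges. When both graphs are $3$-colored, the copy is *colored* if it preserves the color of every vertex. A graph with no copy of the respective kind is *$H$-free*, *induced $H$-free*, or *colored $H$-free*. In the colored setting, the coloring of $G$ is part of the input.

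As in [ASW26b], algorithms run on a Word-RAM and may be randomized. They must succeed with probability at least $2/3$ on inputs that satisfy their promise. A majority vote over $O(\log n)$ runs reduces the error to $n^{-3}$. We stop an algorithm when it reaches its time bound, so the bound holds on all inputs, although the answer outside the promise is arbitrary. A time bound $T(N)$ refers to inputs with at most $N$ vertices, and $\tilde O$ suppresses polylogarithmic factors.

We use the Chernoff bound in the form $\Pr[X\ge 2\mu]\le e^{-\mu/3}$ for a binomial variable $X$ with mean $\mu$. We also use the simplest case of color-coding [AYZ95].

**Lemma 3.1.** Let $\mathcal C$ be a class of graphs closed under deleting edges. If the class of $3$-colored graphs whose underlying graph lies in $\mathcal C$ is easy, then $\mathcal C$ is easy.

*Proof.* Give the vertices independent uniform colors, delete the monochromatic edges, and run the assumed algorithm with error $n^{-3}$. No triangle is created, and a given triangle survives with probability $2/9$. Repeat $\Theta(\log n)$ times, and answer YES if any run does. ∎

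## 4 Colored $H$-Free to $\widehat H$-Free

We start with the colored setting, where the input graph can be left unchanged.

**Theorem 4.1.** Let $H$ be a $3$-colored pattern with at most one triangle. There is a $3$-colorable pattern $\widehat H$, with as many triangles as $H$, such that every colored $H$-free graph is $\widehat H$-free.

**Definition 4.2.** Let $c_H$ be the coloring of $H$. The pattern $\widehat H$ is built in three steps.

1. For each permutation $\sigma$ of $\{1,2,3\}$, take a separate copy $H_\sigma$ of $H$, colored by $\sigma\circ c_H$. If $H$ has a triangle, merge the six triangles into one by identifying their vertices of equal color. Call the result $B$.
2. Add three $5$-cycles $Z_1,Z_2,Z_3$ as new components, each with any $3$-coloring. Let $c$ be the coloring of the graph built so far.
3. For every independent triple of this graph that is not rainbow under $c$, add a new vertex adjacent to exactly that triple.

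Two copies of $H$ in $B$ overlap at most in the shared triangle. Hence each $H_\sigma$ is an induced subgraph of $B$, and every triangle of $B$ lies within one copy.

*Proof of Theorem 4.1.* The graph $B$ has as many triangles as $H$, and the $5$-cycles have none. A vertex added in step 3 has an independent neighborhood that misses a color. It therefore lies in no triangle, and $c$ extends to it. So $\widehat H$ is $3$-colorable and has as many triangles as $H$.

Suppose that a $3$-colored graph $G$ contains a copy of $\widehat H$, and let $f$ be the coloring that $\widehat H$ inherits from $G$. A triple that is rainbow under $f$ has no common neighbor. By step 3, the following holds in $B\cup Z_1\cup Z_2\cup Z_3$:

$$\text{an independent triple that is rainbow under } f \text{ is rainbow under } c. \tag{$*$}$$

An odd cycle uses all three colors, so we can pick $a_i\in Z_i$ with $f(a_i)=i$ for $i=1,2,3$. Applying $(*)$ to $\{a_1,a_2,a_3\}$ shows that $\sigma(i):=c(a_i)$ is a permutation.

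Now take any $v\in B$ and let $i=f(v)$. Replacing $a_i$ by $v$ leaves the triple independent and rainbow under $f$. By $(*)$ it is still rainbow under $c$, so $c(v)=c(a_i)=\sigma(f(v))$.

Thus $c=\sigma\circ f$ on $B$. On $H_\sigma$ we also have $c=\sigma\circ c_H$, so $f=c_H$ there. The image of $H_\sigma$ is a colored copy of $H$ in $G$. ∎

## 5 Induced $H$-Free to $\widehat H$-Free

The same pattern handles the induced setting.

**Theorem 5.1.** Let $H$ be admissible, and build $\widehat H$ from any $3$-coloring of $H$. Suppose that Triangle Detection in $\widehat H$-free graphs can be solved in time $T(N)$. Then, for any $\sqrt n\le s\le n$, it can be solved in induced $H$-free graphs in time

$$\tilde O\big(n^2s+(n/s)^3\,T(s)\big), \tag{1}$$

with error probability $O(1/n)$.

If $T(N)=O(N^{3-\varepsilon})$ with $0<\varepsilon\le1$, then $s=n^{1/(1+\varepsilon)}$ turns (1) into $\tilde O(n^{3-\varepsilon/(1+\varepsilon)})$. So a truly subcubic $T$ gives a truly subcubic bound.

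The theorem rests on a lemma that does not involve patterns.

**Lemma 5.2 (Isolation).** Let $\mathcal C$ be a class of graphs closed under taking induced subgraphs. Suppose that an algorithm $\mathcal A$ solves Triangle Detection in time $T(N)$ on the graphs in $\mathcal C$ that have at most one triangle. Then, for any $\sqrt n\le s\le n$, the problem can be solved on all of $\mathcal C$ in time (1), with error probability $O(1/n)$.

*Proof.* Let $G\in\mathcal C$ be the input, and put $p=s/(2n)$ and $L=\lceil 2\ln n\rceil$. A *sample* is a set that contains each vertex independently with probability $p$. The algorithm has two steps.

1. Draw $L$ samples. For every vertex in them, check exhaustively whether it lies in a triangle of $G$.
2. Draw $\lceil L/p^3\rceil$ samples $S$, and run $\mathcal A$ on each $G[S]$ with error $n^{-3}$.

Answer YES if either step reports a triangle. Any sample with more than $s$ vertices is skipped. There are $\tilde O(n^{3/2})$ samples, and each is skipped with probability at most $e^{-s/6}$, so skipping adds $O(1/n)$ to the error.

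**Correctness.** If $G$ is triangle-free, then step 1 finds nothing and every $G[S]$ satisfies the promise of $\mathcal A$. By a union bound, the answer is NO with probability $1-O(1/n)$.

Suppose that $G$ has a triangle $xyz$. Let $W$ be the set of all vertices that lie in triangles, and let $q=(1-p)^{|W|}$ be the probability that a sample misses $W$.

If $q\le 1/2$, then step 1 fails with probability $q^L\le 1/n$. If $q>1/2$, then a sample $S$ satisfies

$$\Pr\big[S\cap W=\{x,y,z\}\big]=p^3(1-p)^{|W|-3}\ge p^3q>p^3/2 .$$

This event occurs for some sample of step 2, except with probability at most $e^{-L/2}\le 1/n$. For that sample, $G[S]$ lies in $\mathcal C$ and has exactly one triangle, so $\mathcal A$ answers YES with probability at least $1-n^{-3}$. The answers on the other samples do not matter.

**Running time.** After building the adjacency matrix, step 1 takes $O(n^2)$ time per vertex, or $\tilde O(n^2s)$ in total. In step 2, drawing $S$ and writing down $G[S]$ takes $O(n+s^2)=O(s^2)$ time. Step 2 therefore takes $\tilde O\big((n/s)^3(s^2+T(s))\big)$ time. Since $n^3/s\le n^2s$, the total is (1). ∎

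*Proof of Theorem 5.1.* Apply Lemma 5.2 to the class of induced $H$-free graphs. It suffices to show that an induced $H$-free graph $G$ with at most one triangle is $\widehat H$-free.

Suppose that $G$ contains a copy of $\widehat H$. The copy of $H_{\mathrm{id}}$ inside it is not induced, so some non-edge $uv$ of $H_{\mathrm{id}}$ is mapped to an edge of $G$. Each $Z_i$ has a vertex $b_i$ with $c(b_i)=c(u)$. The triple $\{u,v,b_i\}$ is independent in $\widehat H$ and not rainbow under $c$, so it received its own common neighbor in Definition 4.2. The edge $uv$ therefore lies in three triangles of $G$, a contradiction. ∎

**Remark.** The pattern $\widehat H$ has $O(|V(H)|^3)$ vertices and is larger than the patterns of [ASW26b]. This does not affect Theorem 1.5. For a specific $H$, one can instead use their pattern $H^+$, which adds two common neighbors to each non-edge of $H$. The argument above then gives two triangles on $uv$, which suffices. Taking $s=\sqrt n$ recovers their bound $\tilde O(n^{2.5}+n^{3/2}T(\sqrt n))$ for $H^+$.

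## 6 Equivalence of the Three Hypotheses

*Proof of Theorem 1.5.* Each hypothesis consists of an easy clause, about admissible patterns, and a hard clause, about all other patterns. We show that the three easy clauses are equivalent, and that each hard clause is equivalent to Conjecture 1.1.

**Easy clauses: Subgraph $\Rightarrow$ Induced and Colored.** If $H$ is admissible, then so is $\widehat H$, and the class of $\widehat H$-free graphs is easy. Apply Theorems 5.1 and 4.1.

**Easy clauses: Induced or Colored $\Rightarrow$ Subgraph.** Let $H$ be admissible. Every $H$-free graph is induced $H$-free, which gives the first implication. For the second, fix a $3$-coloring of $H$. An $H$-free graph is colored $H$-free under each of its $3$-colorings, so Lemma 3.1 applies to the class of $H$-free graphs.

**Hard clauses.** If Conjecture 1.1 is false, then every class is easy. All three hard clauses then fail, for example when $H$ consists of two disjoint triangles.

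Suppose that Conjecture 1.1 is true. By Lemma 5.2, applied to the class of all graphs, the class of graphs with at most one triangle is hard. By Lemma 3.1, so is the class $\mathcal U$ of $3$-colored graphs with at most one triangle. Every subgraph of a member of $\mathcal U$ is admissible. Hence, if $H$ is not admissible, the members of $\mathcal U$ contain no copy of $H$ of any kind. A truly subcubic algorithm under any of the three promises would make $\mathcal U$ easy, so all three hard clauses hold. ∎

## 7 Generalization to $k$-Clique Detection

Fix $k\ge3$. Restate the three hypotheses with $k$ colors, $k$-cliques, and time $O(n^{k-\varepsilon})$ in place of three colors, triangles, and time $O(n^{3-\varepsilon})$. The subgraph and induced settings for $k$-cliques are treated in [ASW26b]. Our argument covers the colored setting as well.

**Theorem 7.1.** For every fixed $k\ge3$, the three hypotheses for $k$-Clique Detection are equivalent.

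*Proof.* We list the changes to Sections 3–6.

*Colored setting.* Take $k!$ recolored copies of $H$, merged along the $k$-clique if there is one. Let each of $Z_1,\dots,Z_k$ be a $5$-cycle completely joined to a $(k-3)$-clique. This graph has chromatic number $k$ and no $k$-clique. Add a common neighbor to every independent $k$-set that misses a color. The proof of Theorem 4.1 then applies with $k$-sets in place of triples.

*Isolation.* Testing one vertex takes $O(n^{k-1})$ time. Step 2 uses $\lceil L/p^k\rceil$ samples and error $n^{-k}$ per call. A sample meets $W$ in exactly a given $k$-clique with probability at least $p^kq$. The running time becomes $\tilde O(n^{k-1}s+(n/s)^kT(s))$. For $T(N)=O(N^{k-\varepsilon})$ with $0<\varepsilon\le 1$, the same choice of $s$ gives $\tilde O(n^{k-\varepsilon/(1+\varepsilon)})$.

*Induced setting.* Use the pattern of [ASW26b]: for every non-edge $uv$ of $H$, add two new $(k-2)$-cliques, each completely joined to $u$ and $v$. A $k$-coloring of $H$ extends to the new vertices, and none of them lies in a $k$-clique. A copy of this pattern in an induced $H$-free graph maps some such $uv$ to an edge, which then lies in two $k$-cliques.

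*Equivalence.* In Lemma 3.1, a given $k$-clique survives with probability $k!/k^k$. Section 6 now applies with $k$-cliques in place of triangles. ∎

## 8 Conclusions

The equivalence of the three dichotomies follows from one pattern and one sampling lemma. The proof does not decide whether the dichotomies are true. It does show that, under the BMM conjecture, it would suffice to give truly subcubic combinatorial algorithms for the patterns $\widehat H$. Our reduction for the induced setting is randomized, so it leaves open the question from [ASW26b] of finding a deterministic one.
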